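\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\lv}{\Lambda_\vep}
\newcommand{\s}{\mathfrak s^\beta}
\newcommand{\C}{\mathscr C}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\cc}{^\circ}
\newcommand{\EM}{\gamma_{\mathsf{EM}}}
\newcommand{\MM}{\langle M,M\rangle}

\title{\bf A short derivation of the semimartingale characteristics of the two-dimensional stochastic heat equation at criticality}
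\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Y.-T.~Chen's theorems on the martingale measure of the two-dimensional stochastic heat equation at criticality, including the explicit formulas for its covariation measure. The formulas are limits of an identity that is exact before the mollification is removed. All moment estimates come from one explicit supersolution of the many-body Schr\"odinger operator.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
The critical two-dimensional stochastic heat flow, constructed by Caravenna, Sun, and Zygouras~\cite{CSZ} and characterized by Tsai~\cite{Tsai}, gives a meaning to the planar stochastic heat equation (SHE) with multiplicative white noise. The solution $X$ is a random measure, so its formal quadratic variation, which involves $X(x,t)^2$, is undefined. Chen~\cite{Chen} identified the true quadratic variation in terms of a stochastic integral of $X$ against its own martingale measure. Our purpose is to prove Chen's theorems by a simpler route.

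Fix $\lambda\in\R$, a probability density $\varrho\in\C_c(\R^2)$, and a bounded measurable function $X_0\geq0$. Let $\xi$ be space-time white noise, and let $\xi_\vep$ be its convolution in space with $\vep^{-2}\varrho(\cdot/\vep)$. The approximate equations, in the critical window of Bertini and Cancrini~\cite{BC}, are
\begin{equation}\label{she}
\partial_tX_\vep=\tfrac12\Delta X_\vep+\lv^{1/2}X_\vep\xi_\vep,\qquad X_\vep(\cdot,0)=X_0,\qquad
\lv=\frac{2\pi}{\log\vep^{-1}}+\frac{2\pi\lambda}{\log^2\vep^{-1}}.
\end{equation}
Put $\phi(x)=\int\varrho(y)\varrho(y-x)\d y$ and $V_\vep=\lv\vep^{-2}\phi(\cdot/\vep)$. The martingale measure $M_\vep=\lv^{1/2}X_\vep\xi_\vep$ has covariation measure
\[
\mu_\vep(\d z,\d t)=V_\vep(z_1-z_2)X_\vep(z_1,t)X_\vep(z_2,t)\,\d z\,\d t,\qquad z=(z_1,z_2)\in\R^2\times\R^2.
\]
The problem is to describe the limit of $\mu_\vep$.

\subsection{Overview of main results}
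Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3} below are the three main theorems of \cite[Section~2.3]{Chen}, under the same hypotheses. The statements are due to Chen, and our contribution is the proof. It rests on two observations.
\begin{itemize}
\item Apply It\^o's formula to $X_\vep\otimes X_\vep$, with a test function that solves the \emph{interacting} two-body equation. This expresses $\mu_\vep$ exactly as a constant plus one stochastic integral (Proposition~\ref{prop:exact}). No term diverges, and only a deterministic kernel has to converge.
\item A product of two-body solutions over all pairs of particles, multiplied by a bounded three-body factor, is a supersolution for the $n$-body operator. This gives the pointwise bound
\[
\E\prod_{i=1}^nX_\vep(x_i,t)\leq C\prod_{i<j}\Bigl(1+\log^+\frac1{|x_i-x_j|+\vep}\Bigr),\qquad t\leq T,
\]
from which all our probabilistic estimates follow (Proposition~\ref{prop:many}).
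\end{itemize}
We take no estimate or limit theorem for the critical SHE from the literature. Our inputs are stochastic calculus, the classical theory of \eqref{she} for fixed $\vep$, and textbook properties of Laplace transforms and of the planar Green function.

\subsection{Context and literature review}
The proof in \cite{Chen} expands the square of the mild equation and cancels divergent terms to second order, which produces an equation for the covariation measure involving an operator $\mathfrak L$. It then solves that equation for special test functions and localizes them. Its moment bounds come from diagrammatic expansions, and it quotes \cite{Tsai} for uniqueness of the limit. We obtain the explicit formula first and read off the equation for $\mathfrak L$ from it. Nakashima~\cite{Nakashima} independently constructed the martingale measure from discrete polymers and described its quadratic variation as a renormalized limit.

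Higher moments have been controlled through quadratic forms, resolvents, and collision diagrams \cite{DFT,GQT,ChenDBG}; see \cite{LW} for recent bounds in the number of particles. The number $\binom n2$ of logarithms above agrees with the small-ball exponent of Liu and Zygouras~\cite{LZ}. We have not found the supersolution of Section~\ref{sec:many} in the literature, but products of pair functions go back to Jastrow~\cite{Jastrow}, and the use of positive supersolutions is classical \cite{Simon}.

Three further ideas are borrowed. Testing the square of a measure-valued process against a Green function is how Tanaka formulas for collision local times are derived \cite{BEP}. The rank-one calculation in Section~\ref{sec:two} is a version of the standard one for point interactions \cite{AGHH,BC}, and is close to the asymptotic recursion described in \cite[Section~2.1]{Chen}. The Lindeberg exchange over short time blocks in Section~\ref{sec:unique}, with a fourth-moment remainder, is Tsai's idea \cite{Tsai}; a Lindeberg principle was used earlier in \cite{CSZ}.

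\medskip
\noindent{\bf Frequently used notation.} The number $\vep>0$ is always small. Constants $C$ may depend on $\lambda,\phi,\|X_0\|_\infty,T$, and on fixed exponents and test functions, but not on $\vep$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $X(f,t)=\int f(x)X(\d x,t)$.
\begin{itemize}
\item $P_t(x)=(2\pi t)^{-1}\e^{-|x|^2/2t}$, and $P_t$ also denotes convolution with this kernel. Euler's constant is $\EM$.
\item $\bar z=(z_1+z_2)/2$ and $\hat z=z_1-z_2$ for $z=(z_1,z_2)$.
\item $\psi(x)=(1+|x|^{10})^{-1}$. Note that $P_t\psi\leq C\psi$ for $t\leq T$.
\item $\ell(r)=1+\log^+(1/r)$ and $|x|_\vep=(|x|^2+\vep^2)^{1/2}$. For $x\in\R^2$, we put $\ell(x)=\ell(|x|)$ and $\ell_\vep(x)=\ell(|x|_\vep)$.
\item $\C^k_{pd}$ consists of the $\C^k$-functions whose derivatives of order at most $k$ decay faster than every power of $|x|$.
\end{itemize}

\section{Statement of main theorems}
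\subsection{The two-body kernel}
Define
\begin{gather}
\frac{\log\beta}2=\log2+\lambda-\EM-\iint\phi(y)\phi(y')\log|y-y'|\,\d y\,\d y',\label{beta}\\
\s(t)=4\pi\int_0^\infty\frac{\beta^ut^{u-1}}{\Gamma(u)}\d u,\qquad\text{so that}\quad
\int_0^\infty\e^{-qt}\s(t)\d t=\frac{4\pi}{\log(q/\beta)}\quad(q>\beta).\label{sbeta}
\end{gather}
The delta-Bose gas kernel of \cite{Chen} is
\[
\K_t(x;z)=\int_0^t\s(t-s)\int P_{(t-s)/2}(x-y)P_s(y-z_1)P_s(y-z_2)\,\d y\,\d s,
\]
and $\K_tX_0^{\otimes2}(x)=\int\K_t(x;z)X_0(z_1)X_0(z_2)\d z$. Since
\begin{equation}\label{gauss}
P_s(y-z_1)P_s(y-z_2)=P_{2s}(\hat z)P_{s/2}(y-\bar z),
\end{equation}
the kernel factorizes:
\begin{equation}\label{factor}
\K_t(x;z)=k_t(\hat z)P_{t/2}(x-\bar z),\qquad k_t=\int_0^t\s(t-s)P_{2s}\,\d s.
\end{equation}

\subsection{Equations for the limiting covariation measure}
Let $X^\sharp_\vep(\d x,t)=\psi(x)X_\vep(x,t)\d x$ and $\mu^\sharp_\vep(\d z,t)=\psi(z_1)\psi(z_2)\mu_\vep(\d z,(0,t])$. The space $\mathcal M_f$ of finite measures carries the weak topology.

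\begin{thm}\label{thm:1}
{\rm(1$\cc$)} As $\vep\to0$, the pair $(X^\sharp_\vep,\mu^\sharp_\vep)$ converges in law in $C_{\mathcal M_f(\R^2)}[0,\infty)\times C_{\mathcal M_f(\R^4)}[0,\infty)$. Let $(X,\mu)$ be the limit with the weights $\psi$ removed. The equation
\begin{equation}\label{weak}
X(f,T)=X(f,0)+\int_0^TX(\tfrac12\Delta f,t)\d t+\int_0^T\!\!\int f(x)M(\d x,\d t),\qquad f\in\C^2_{pd}(\R^2),
\end{equation}
determines a unique orthogonal martingale measure $M$, and $\mu$ is the image of its covariation measure $\MM$ under $(x,t)\mapsto(x,x,t)$. Moreover,
\begin{equation}\label{mild}
X(f,T)=\int fP_TX_0\,\d x+\int_0^T\!\!\int P_{T-t}f(x)M(\d x,\d t),\qquad f\in\C^0_{pd}(\R^2).
\end{equation}
{\rm(2$\cc$)} We have $\E[\MM(\d x,\d t)]=\K_tX_0^{\otimes2}(x)\d x\d t$. For $p\in(0,1)$, $0\leq T_1\leq T_2\leq T$, $a,a'\in(0,T]$, and $y,y'\in\R^2$,
\begin{gather}
\E\int_{t=T_1}^{T_2}\MM(\d x,\d t)\,\MM(\d x',[t,T_2])\leq C(T_2-T_1)^{2-p}\,\d x\,\d x',\label{bd1}\\
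\E\bigl[P_aX(y,t)\,P_{a'}X(y',t)\,\MM(\d x,\d t)\bigr]\leq C\min\{a,a'\}^{-p}\,\d x\,\d t\quad\text{on }\R^2\times(0,T],\label{bd2}
\end{gather}
where $C$ depends only on $(\lambda,\phi,\|X_0\|_\infty,T,p)$.
\end{thm}

Fix $T>0$. For a deterministic kernel $H(s;z)$, write
\[
\I(H)=\int_0^T\!\!\int\Bigl(\int H(s;z_1,z_2)X(\d z_2,s)\Bigr)M(\d z_1,\d s),
\]
and define $\I_\vep(H)$ in the same way from $(X_\vep,M_\vep)$. With $L(t)=-(\log(\beta t)+\EM)/4\pi$, the operator of \cite{Chen} can be written, by \eqref{beta}, as
\[
\mathfrak Lf(x,t)=L(T-t)f(x,t)-\int_0^{T-t}\!\!\int[f(x-y,t+u)-f(x,t)]P_u(y)^2\,\d y\,\d u.
\]

\begin{thm}\label{thm:2}
For $f\in\C^1_{pd}(\R^2\times[0,T])$,
\begin{align*}
\int_0^T\!\!\int\mathfrak Lf\,\d\MM&=\int_0^T\!\!\int f(x,t)[P_tX_0(x)]^2\d x\d t\\
&\quad+2\,\I\Bigl(\int_s^T\!\!\int f(x,t)P_{t-s}(x-z_1)P_{t-s}(x-z_2)\,\d x\d t\Bigr).
\end{align*}
\end{thm}

\begin{thm}\label{thm:3}
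For $f\in\C^0_{pd}(\R^2\times[0,T])$,
\begin{align}
\int_0^T\!\!\int f\,\d\MM&-\int_0^T\!\!\int f(x,t)\K_tX_0^{\otimes2}(x)\d x\d t\notag\\
&=2\,\I\Bigl(\int_s^T\!\!\int f(x,t)\K_{t-s}(x;z)\,\d x\d t\Bigr)\label{main1}\\
&=2\int_0^T\I\Bigl(\1_{\{s<t\}}\int f(x,t)\K_{t-s}(x;z)\,\d x\Bigr)\d t.\label{main2}
\end{align}
If $f$ does not depend on $t$, these quantities also equal
\begin{equation}\label{main3}
2\int_0^T\!\!\int\s(v)P_{v/2}f(y)\;\I\Bigl(\int_0^{(T-v-s)^+}P_u(y-z_1)P_u(y-z_2)\,\d u\Bigr)\d y\,\d v.
\end{equation}
All the integrals in this theorem and in Theorem~\ref{thm:2} are well-defined.
\end{thm}

\noindent{\bf Organization of the proofs.} Section~\ref{sec:approx} states two deterministic propositions and proves the exact expansion and tightness. Sections~\ref{sec:limit} and \ref{sec:formulas} prove the formulas and bounds for every subsequential limit. Section~\ref{sec:mom} proves the two propositions and shows that all subsequential limits have the same law.

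\section{Expansions and tightness of approximate solutions}\label{sec:approx}
\subsection{Basic properties and moment bounds}
We use the following classical facts for fixed $\vep$; see \cite{Dalang,BC,ChenDBG}. Equation \eqref{she} has a unique mild solution. It is nonnegative, Markov, and linear in $X_0$, and each of its moments is bounded on $\R^2\times[0,T]$. Its Feynman--Kac representation has two consequences. First,
\begin{equation}\label{dual}
\E\prod_{i=1}^nX_\vep(x_i,t)=Q^{n,\vep}_tX_0^{\otimes n}(x),\qquad Q^{n,\vep}_t=\e^{t\mathcal H},\quad\mathcal H=\tfrac12\Delta+\sum_{i<j}V_\vep(x_i-x_j).
\end{equation}
Second, $X_\vep(f,t)=\int X_0(x)Y(x,0)\d x$, where $Y$ solves the same equation, with the same noise, backward in time from $Y(\cdot,t)=f$.

We abbreviate $Q^{2,\vep}_t$ to $Q^\vep_t$. Its generator is $\frac14\Delta_{\bar z}+\Delta_{\hat z}+V_\vep(\hat z)$. Put $k_t^\vep=\e^{t(\Delta+V_\vep)}V_\vep$. The next two propositions are proved in Section~\ref{sec:mom}.

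\begin{prop}\label{prop:two}
{\rm(1$\cc$)} For $y\neq0$, the measures $k^\vep_t(y)\d t$ converge weakly to $k_t(y)\d t$ on every interval $[0,T]$, and $\int_0^Tk^\vep_t(y)\d t\leq C\ell(y)\e^{-|y|}$.

\noindent{\rm(2$\cc$)} There is an even function $h_\vep\in\C^1(\R^2)$, with bounded continuous distributional Laplacian, such that
\[
C^{-1}\ell_\vep\leq h_\vep\leq C\ell_\vep,\qquad|\nabla h_\vep(x)|\leq C\e^{-|x|_\vep}/|x|_\vep,\qquad(\Delta+V_\vep)h_\vep\leq Ch_\vep.
\]
\end{prop}

\begin{prop}\label{prop:many}
Let $n\geq1$, let $g=1$ or $g=\psi$, and put $\Pi(x)=\prod_ig(x_i)\prod_{i<j}\ell_\vep(x_i-x_j)$. Then $Q^{n,\vep}_t\Pi\leq C\Pi$ for $t\leq T$.
\end{prop}

Let $A_\vep(\d x,\d t)=a_\vep(x,t)\d x\d t$ be the marginal of $\mu_\vep$, so that
\[
a_\vep(x,t)=X_\vep(x,t)\int V_\vep(x-x')X_\vep(x',t)\d x'.
\]
Since $\mu_\vep$ is symmetric and nonnegative, the quadratic variation of $\int Y\d M_\vep$ is at most $\int Y^2\d A_\vep$. We have $\lv\ell(\vep)\leq C$, and a shift by $O(\vep)$ changes $\ell_\vep$ by a bounded factor. Hence \eqref{dual} and Proposition~\ref{prop:many} give, for $t\leq T$,
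\begin{gather}
\E a_\vep(x,t)\leq C,\qquad\E[a_\vep(x,t)a_\vep(y,t)]\leq C\ell(x-y)^4,\label{aa}\\
\E[a_\vep(x,t)X_\vep(y,t)X_\vep(y',t)]\leq Cw(x;y,y'),\qquad w(x;y,y')=\ell(x-y)^2\ell(x-y')^2\ell(y-y').\label{aXX}
\end{gather}
Such products of logarithms are integrated with the following lemma.

\begin{lem}\label{lem:log}
Let $Z_i$ be independent, with densities $P_{a_i}(y_i-\cdot)$, and suppose that $a=\min a_i\leq4T$. A product of a fixed number of factors $\ell(Z_i-x)$ or $\ell(Z_i-Z_j)$, $i\neq j$, has expectation at most $Ca^{-p}$ for each $p\in(0,1)$, uniformly in $x$ and the $y_i$.
\end{lem}
\begin{proof}
Use H\"older's inequality, $\ell(y)^k\leq C(1+|y|^{-2p})$, and $\sup_x\int P_a(x-y)|y|^{-2p}\d y=Ca^{-p}$.
\end{proof}

\subsection{Exact expansion of covariation measures}
For a function $f(x,t)$, define
\begin{equation}\label{H}
H^\vep_f(s;z)=\int_s^Tk^\vep_{t-s}(\hat z)P_{(t-s)/2}f(\bar z,t)\,\d t,\qquad
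H_f(s;z)=\int_s^Tk_{t-s}(\hat z)P_{(t-s)/2}f(\bar z,t)\,\d t.
\end{equation}
The first integrand is $Q^\vep_{t-s}$ applied to $V_\vep(\hat z)f(\bar z,t)$. By \eqref{factor}, $H_f$ is the kernel in \eqref{main1}. We write $X_{\vep,t}^{\otimes2}(F)=\int F(z)X_\vep(z_1,t)X_\vep(z_2,t)\d z$.

\begin{prop}\label{prop:exact}
For $f\in\C_c(\R^2\times[0,T])$,
\begin{equation}\label{exact}
\int_0^T\!\!\int f(\bar z,t)\mu_\vep(\d z,\d t)=X_0^{\otimes2}(H^\vep_f(0))+2\,\I_\vep(H^\vep_f).
\end{equation}
\end{prop}
\begin{proof}
Write $V=V_\vep(\hat z)$. For $g\in\C_c(\R^2)$, apply It\^o's formula to the square of the martingale $s\mapsto X_\vep(P_{t-s}g,s)$. With $F=g\otimes g$, the result is
\begin{equation}\label{ito}
X_{\vep,t}^{\otimes2}(F)-\int_0^tX_{\vep,s}^{\otimes2}(VP^{\otimes2}_{t-s}F)\d s=X_0^{\otimes2}(P_t^{\otimes2}F)+2\,\I_\vep(\1_{\{s<t\}}P^{\otimes2}_{t-s}F).
\end{equation}
For fixed $\vep$, both $V$ and the fourth moments of $X_\vep$ are bounded. So each term is a bounded linear map of $F\in L^1(\R^4)$ into $L^2(\P)$, uniformly in $t\leq T$, and \eqref{ito} holds for all symmetric $F\in L^1(\R^4)$.

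Take $F=F_t=V\,[f(\bar z,t)+H^\vep_f(t)]$. Duhamel's formula for $Q^\vep$ says that $\int_s^TP^{\otimes2}_{t-s}F_t\,\d t=H^\vep_f(s)$. Integrate \eqref{ito} over $t\in[0,T]$, using the stochastic Fubini theorem. The right-hand side becomes that of \eqref{exact}. The left-hand side becomes $\int_0^TX_{\vep,t}^{\otimes2}(F_t-VH_f^\vep(t))\d t$, which is that of \eqref{exact}.
\end{proof}

\subsection{Tightness and subsequential limits}\label{sec:tight}
Let $g$ and its derivatives up to order two be bounded by $C\psi^{1/2}$. For $s\leq t\leq T$,
\begin{equation}\label{kolm}
\E\Bigl[\Bigl(\int_s^t\!\!\int\psi^{1/2}\,\d A_\vep\Bigr)^2\Bigr]\leq C(t-s)^2,\qquad\E\bigl[|X_\vep(g,t)-X_\vep(g,s)|^4\bigr]\leq C(t-s)^2.
\end{equation}
The first bound follows from \eqref{aa} and Minkowski's inequality in time. For the second, use the weak form of \eqref{she}. Its drift is controlled by Proposition~\ref{prop:many} with $n=4$. Its martingale part is controlled by the Burkholder--Davis--Gundy inequality and the first bound.

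By Kolmogorov's criterion, $X^\sharp_\vep$ and $\mu^\sharp_\vep$, tested against any $\C^2_b$-function, are tight in $C_\R[0,\infty)$. Also, $\sup_{t\leq T}X^\sharp_\vep(\psi^{-1/2},t)$ and $\mu^\sharp_\vep(\psi^{-1/2}\otimes\psi^{-1/2},T)$ have bounded expectations, which gives compact containment. These two properties imply tightness of $(X^\sharp_\vep,\mu^\sharp_\vep)$ \cite[Theorem~II.4.1]{Perkins}.

{\bf Until the end of Section~\ref{sec:formulas}, $\vep\to0$ along a sequence on which this pair converges in law, and $(X,\mu)$ denotes the limit with the weights removed.}

Since $\mu_\vep$ is carried by $\{|\hat z|\leq C\vep\}$, the measure $\mu$ is the image on the diagonal of a measure $A(\d x,\d t)$. Integrals of $\C_c$-functions against $A_\vep$, and the left-hand side of \eqref{exact}, become continuous functionals of $\mu^\sharp_\vep$ once we insert a cutoff in $\hat z$. They converge jointly with $X_\vep^\sharp$ to the corresponding integrals against $A$. By Fatou's lemma, \eqref{kolm} holds for $(X,A)$, and on $[0,T]$,
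\begin{equation}\label{limbd}
\begin{gathered}
\E X(\d x,t)\leq C\d x,\qquad\E A(\d x,\d t)\leq C\d x\d t,\\
\E[A(\d x,\d t)X(\d y,t)X(\d y',t)]\leq Cw(x;y,y')\,\d x\,\d y\,\d y'\d t.
\end{gathered}
\end{equation}

For $f\in\C^2_{pd}(\R^2)$, define $M(f,t)$ by \eqref{weak}. The martingales $M_\vep(f,t)$ and $M_\vep(f,t)^2-\mu_\vep(f\otimes f,(0,t])$ are continuous functionals of $(X^\sharp_\vep,\mu^\sharp_\vep)$, and they are bounded in $L^2(\P)$ by \eqref{kolm}. Hence $M(f,\cdot)$ is a continuous martingale in the filtration of $(X,\mu)$, with quadratic variation $\int_0^t\int f^2\d A$. By \eqref{limbd} and It\^o's isometry, $M$ extends uniquely to an orthogonal martingale measure, and $\MM=A$. In particular, $\mu$ is a function of $X$.

Riemann sums in time extend \eqref{weak} to the test function $P_{T-t}f$ with $f\in\C_c^\infty(\R^2)$. This gives \eqref{mild} for such $f$, and approximation in $L^1\cap L^2$ gives it for $f\in\C^0_{pd}(\R^2)$. We have proved Theorem~\ref{thm:1}~(1$\cc$), apart from uniqueness of the limit law.

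\section{Limiting expansions of covariation measures}\label{sec:limit}
\subsection{Uniform approximation of stochastic integrals}
For a Borel kernel $H$, put
\[
\N(H)^2=\E\int_0^T\!\!\int\Bigl(\int|H(s;z)|X(\d z_2,s)\Bigr)^2A(\d z_1,\d s),\qquad
\|H\|_*^2=\int_0^T\!\!\int H(s;z)^2(1+|\hat z|)^3\d z\,\d s.
\]
If $\N(H)<\infty$, then $\I(H)$ is well-defined, has mean zero, and satisfies $\|\I(H)\|_2\leq\N(H)$. By \eqref{limbd},
\begin{equation}\label{N}
\N(H)^2\leq C\int_0^T\!\!\iiint|H(s;x,y)H(s;x,y')|\,w(x;y,y')\,\d y\,\d y'\d x\,\d s\leq C\|H\|_*^2.
\end{equation}
The second step is the Cauchy--Schwarz inequality in $(y,y')$, since $w(0;y,y')^2(1+|y|)^{-3}(1+|y'|)^{-3}$ is integrable. In the same way, \eqref{aXX} gives
\begin{equation}\label{Neps}
\|\I_\vep(H)\|_2\leq C\|H\|_*.
\end{equation}

Call $R$ a \emph{Riemann sum} if it is a finite linear combination of terms $X(g,s)[M(f,t)-M(f,s)]$, with $f,g\in\C_c^\infty(\R^2)$ and $s<t\leq T$. By \eqref{weak}, $R=R(X)$ is a continuous function of the path $X^\sharp$.

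\begin{lem}\label{lem:riemann}
If $\|H\|_*<\infty$ and $\eta>0$, there is a Riemann sum $R$ such that $\|\I(H)-R(X)\|_2\leq\eta$ and $\|\I_\vep(H)-R(X_\vep)\|_2\leq\eta$ for all $\vep$.
\end{lem}
\begin{proof}
By \eqref{N}, \eqref{Neps}, and density, we may take $H=\1_{(a,b]}(s)f(z_1)g(z_2)$ with $f,g\in\C_c^\infty(\R^2)$. Then $\I_\vep(H)=\int_a^bX_\vep(g,s)\,\d M_\vep(f,s)$. The left-point sum of mesh $\delta$ has mean-square error at most
\[
\Bigl\|\sup_{|s-s'|\leq\delta}|X_\vep(g,s)-X_\vep(g,s')|\Bigr\|_4^2\;\Bigl\|\int_0^T\!\!\int f^2\d A_\vep\Bigr\|_2.
\]
By \eqref{kolm} and Kolmogorov's continuity estimate, this tends to zero with $\delta$, uniformly in $\vep$. The same argument applies to $(X,M)$.
\end{proof}

\subsection{Limit theorem for the exact expansion}
\begin{prop}\label{prop:limit}
For $f\in\C_c(\R^2\times[0,T])$,
\begin{equation}\label{limit}
\int_0^T\!\!\int f\,\d A=X_0^{\otimes2}(H_f(0))+2\,\I(H_f).
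\end{equation}
\end{prop}
\begin{proof}
The function $t\mapsto P_{(t-s)/2}f(\bar z,t)$ is continuous on $[s,T]$ and bounded by $C\psi(\bar z)$. So Proposition~\ref{prop:two}~(1$\cc$) gives
\begin{equation}\label{Hconv}
H^\vep_f(s;z)\to H_f(s;z)\quad(\hat z\neq0),\qquad|H^\vep_f(s;z)|\leq C\psi(\bar z)\ell(\hat z)\e^{-|\hat z|}.
\end{equation}
By dominated convergence, $\|H^\vep_f-H_f\|_*\to0$ and $X_0^{\otimes2}(H^\vep_f(0))\to X_0^{\otimes2}(H_f(0))$. Choose $R$ for $H_f$ and $\eta$ as in Lemma~\ref{lem:riemann}. By \eqref{exact} and \eqref{Neps},
\[
\limsup_{\vep\to0}\Bigl\|\int_0^T\!\!\int f(\bar z,t)\mu_\vep(\d z,\d t)-X_0^{\otimes2}(H_f(0))-2R(X_\vep)\Bigr\|_2\leq2\eta.
\]
The variable inside the norm converges in law to $\int f\d A-X_0^{\otimes2}(H_f(0))-2R(X)$. By Fatou's lemma, the two sides of \eqref{limit} differ by at most $4\eta$ in $L^2(\P)$, and $\eta$ is arbitrary.
\end{proof}

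\section{Formulas for the limiting covariation measures}\label{sec:formulas}
\subsection{Proof of Theorem~\ref{thm:3}}
We use the stochastic Fubini theorem in this form: if $\int\N(H_\alpha)\nu(\d\alpha)<\infty$, then $\I(\int H_\alpha\nu(\d\alpha))=\int\I(H_\alpha)\nu(\d\alpha)$. It follows from \cite[Theorem~2.6]{Walsh}, applied to $H_\alpha/\N(H_\alpha)$ and the finite measure $\N(H_\alpha)\nu(\d\alpha)$. The first inequality in \eqref{N} and Lemma~\ref{lem:log} give
\begin{equation}\label{block}
\N\bigl(g(z_1,s)P_u(y-z_2)\bigr)^2\leq C\int_0^T\!\!\int g(z_1,s)^2u^{-1/2}\,\d z_1\d s,
\end{equation}
where $y\in\R^2$ and $u\in(0,4T]$ may depend on $(z_1,s)$.

\medskip
\noindent{\bf Step 1.} Let $J_t(s;z)=\1_{\{s<t\}}k_{t-s}(\hat z)\psi(\bar z)$. Since $\psi(\bar z)P_{2u}(\hat z)\leq C\psi(z_1)P_{4u}(\hat z)$ for $u\leq T$,
\[
J_t(s;z)\leq C\int_0^t\s(v)\1_{\{s<t-v\}}\psi(z_1)P_{4(t-v-s)}(z_1-z_2)\,\d v.
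\]
The function $\s$ is locally integrable by \eqref{sbeta}. Hence \eqref{block} and Minkowski's inequality give $\sup_{t\leq T}\N(J_t)<\infty$.

\medskip
\noindent{\bf Step 2.} Suppose that
\begin{equation}\label{class}
f\text{ is continuous on }\R^2\times[0,T),\qquad|f(x,t)|\leq b(t)\psi(x)\text{ for some }b\in L^1[0,T].
\end{equation}
This covers $\C^0_{pd}(\R^2\times[0,T])$. The kernel in \eqref{main2} is bounded by $Cb(t)J_t$, so $\N(H_{|f|})\leq C\int b<\infty$. Apply \eqref{limit} to compactly supported cutoffs of $f$. By dominated convergence, using \eqref{limbd} on the left-hand side, \eqref{limit} holds for $f$ itself. This is \eqref{main1}. The same bound allows the stochastic Fubini theorem in $t$, which gives \eqref{main2}.

\medskip
\noindent{\bf Step 3.} If $f$ does not depend on $t$, the definition of $\K$ gives
\[
H_f(s;z)=\int_0^T\!\!\int\s(v)P_{v/2}f(y)\int_0^{(T-v-s)^+}P_u(y-z_1)P_u(y-z_2)\,\d u\,\d y\,\d v.
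\]
By \eqref{block}, $\N(P_u(y-z_1)P_u(y-z_2))\leq Cu^{-3/4}$, which is integrable on $[0,T]$. The measure $\s(v)|P_{v/2}f(y)|\d y\d v$ is finite on $\R^2\times[0,T]$. So the stochastic Fubini theorem in $(y,v)$ gives \eqref{main3}.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
By \eqref{gauss}, $P_u(y)^2=P_{u/2}(y)/(4\pi u)$. Also, $\int|f(x-y,t+u)-f(x,t)|P_{u/2}(y)\d y\leq C\sqrt u\,\psi(x)$. Hence $\mathfrak Lf$ is well-defined and satisfies \eqref{class} with $b(t)=C(1+|\log(T-t)|)$. It remains to compute $H_{\mathfrak Lf}$.

The Laplace transform of $L$ is $\log(q/\beta)/(4\pi q)$. So \eqref{sbeta} gives $\s*L=1$ on $(0,\infty)$, the convolution being continuous there. Since $|L|\leq L+C$ on $(0,T]$, the function $\s*|L|$ is bounded on this interval.

Fix $x$ and $v<T$, and put $F(t)=P_{(t-v)/2}f(x,t)$ for $t\in[v,T]$. This function is absolutely continuous, with $|F'(t)|\leq C(t-v)^{-1/2}$. Writing $F(t+u)-F(t)$ as an integral of $F'$, we find
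\begin{align*}
P_{(t-v)/2}\mathfrak Lf(x,t)&=L(T-t)F(t)-\frac1{4\pi}\int_t^TF'(r)\log\frac{T-t}{r-t}\,\d r\\
&=L(T-t)F(T)-\int_t^TF'(r)L(r-t)\,\d r.
\end{align*}
Integrating against $\s(t-v)\d t$ and using $\s*L=1$ gives
\[
\int_v^T\s(t-v)P_{(t-v)/2}\mathfrak Lf(x,t)\,\d t=F(T)-\int_v^TF'(r)\d r=f(x,v).
\]
Now insert $k_{t-s}=\int_s^t\s(t-v)P_{2(v-s)}\d v$ into \eqref{H}. For $\hat z\neq0$, we obtain
\[
H_{\mathfrak Lf}(s;z)=\int_s^TP_{2(v-s)}(\hat z)P_{(v-s)/2}f(\bar z,v)\,\d v=\int_s^T\!\!\int f(x,v)P_{v-s}(x-z_1)P_{v-s}(x-z_2)\,\d x\d v,
\]
by \eqref{gauss}. The last kernel has finite norm $\|\cdot\|_*$ even with $|f|$ in place of $f$. Thus \eqref{limit}, applied to $\mathfrak Lf$, is the required identity.\qed

\subsection{Proof of Theorem~\ref{thm:1} (2$\cc$)}
Taking expectations in \eqref{main1} gives the formula for $\E\MM$. The bound \eqref{bd2} follows from \eqref{limbd} and Lemma~\ref{lem:log}.

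For \eqref{bd1}, take nonnegative $f,g\in\C_c(\R^2)$, and define $H^\vep_g$ and $H_g$ with $T_2$ in place of $T$. By the Markov property and \eqref{dual}, the conditional expectation of $\int_t^{T_2}\int g(\bar z)\mu_\vep(\d z,\d t')$, given the noise up to time $t$, is $X_{\vep,t}^{\otimes2}(H^\vep_g(t))$. Multiply by $f(x)a_\vep(x,t)$ and apply \eqref{aXX}. Fatou's lemma and \eqref{Hconv} then yield
\[
\E\int_{T_1}^{T_2}\!\!\int f(x)A(\d x,\d t)\int_t^{T_2}\!\!\int g\,\d A\leq C\int_{T_1}^{T_2}\!\!\int f(x)\int H_g(t;z)w(x;z_1,z_2)\,\d z\,\d x\,\d t.
\]
By Lemma~\ref{lem:log}, $\int\K_u(x';z)w(x;z_1,z_2)\d z\leq C\int_0^u\s(u-v)v^{-p}\d v$, uniformly in $x$ and $x'$. Integrating over $u\in[0,T_2-t]$ bounds the $\d z$-integral above by $C(T_2-T_1)^{1-p}\int g$. This proves \eqref{bd1}.\qed

\section{Moments and their applications}\label{sec:mom}
We apply It\^o's formula below to bounded $\C^1$-functions with bounded continuous distributional Laplacian; this is justified by mollification. In particular, if such a function $\Psi\geq0$ satisfies $\mathcal H\Psi\leq c\Psi$, then the Feynman--Kac formula gives $\e^{t\mathcal H}\Psi\leq\e^{ct}\Psi$. The same holds with $\Delta+V_\vep$ in place of $\mathcal H$.

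\subsection{Proof of Proposition~\ref{prop:two}: the two-body problem}\label{sec:two}
Let $q>\beta$ and $m_q=4\pi/\log(q/\beta)$. The Green function of $q-\Delta$ is
\[
G_q(x)=\int_0^\infty\e^{-qt}P_{2t}(x)\d t=\frac{K_0(\sqrt q|x|)}{2\pi}=\frac1{2\pi}\Bigl(\log\frac2{\sqrt q|x|}-\EM\Bigr)+o(1),\qquad x\to0,
\]
where $K_0$ is the Macdonald function.

\medskip
\noindent{\bf Step 1 (Solving the resolvent equation).} On $\C(\operatorname{supp}\phi)$, define
\[
\mathsf R_\vep v(y)=\int\bigl[G_q(\vep(y-y'))-\lv^{-1}\bigr]\phi(y')v(y')\d y'.
\]
Since $\lv^{-1}=(\log\vep^{-1}-\lambda)/2\pi+o(1)$, the bracket equals
\[
\frac1{2\pi}\Bigl(\lambda+\log\frac2{\sqrt q}-\EM-\log|y-y'|\Bigr)+o(1),
\]
uniformly on $(\operatorname{supp}\phi)^2$. So the operators $\mathsf R_\vep$ are uniformly bounded, and $\int\phi\,\mathsf R_\vep1\to-1/m_q$ by \eqref{beta}. Therefore,
\[
v_\vep:=(1-\lv\mathsf R_\vep)^{-1}1=1+\lv\mathsf R_\vep1+O(\lv^2),\qquad c_\vep:=\frac{\lv}{1-\int\phi v_\vep}\longrightarrow m_q.
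\]
Let $u_q=c_\vep G_q*[\vep^{-2}(\phi v_\vep)(\cdot/\vep)]$. This function is nonnegative, even, bounded, and $\C^1$. For $y\in\operatorname{supp}\phi$,
\[
\lv\bigl(1+u_q(\vep y)\bigr)=\lv+c_\vep\int\phi v_\vep+c_\vep\lv\mathsf R_\vep v_\vep(y)=c_\vep v_\vep(y).
\]
Consequently,
\begin{equation}\label{resolvent}
(q-\Delta)u_q=V_\vep(1+u_q),\qquad\text{and so}\qquad(\Delta+V_\vep)(1+u_q)=qu_q.
\end{equation}

\noindent{\bf Step 2 (Convergence).} By \eqref{resolvent}, $u_q=\int_0^t\e^{-qs}k^\vep_s\,\d s+\e^{-qt}\e^{t(\Delta+V_\vep)}u_q$. Pick $q'\in(\beta,q)$. Then \eqref{resolvent} for $q'$ gives $\e^{t(\Delta+V_\vep)}1\leq\e^{q't}(1+u_{q'})$, so the last term vanishes as $t\to\infty$. Hence, for $y\neq0$,
\[
\int_0^\infty\e^{-qt}k^\vep_t(y)\d t=u_q(y)\xrightarrow[\vep\to0]{}m_qG_q(y)=\int_0^\infty\e^{-qt}k_t(y)\d t.
\]
This holds for every $q>\beta$. The continuity theorem for Laplace transforms \cite[Section~XIII.1]{Feller} gives the convergence in (1$\cc$).

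\medskip
\noindent{\bf Step 3 (Bounds).} Fix $q>\max\{\beta,4\}$. The standard estimates for $K_0$ and $K_0'$ give
\[
G_q(x)\leq C\ell(x)\e^{-|x|},\qquad1+G_q(x)\geq C^{-1}\ell(x),\qquad|\nabla G_q(x)|\leq C\e^{-|x|}/|x|.
\]
The function $u_q$ is the convolution of $G_q$ with a nonnegative density that is at most $C\vep^{-2}$, is supported in $\{|x|\leq C\vep\}$, and has mass tending to $m_q$. So $u_q$ satisfies the same three bounds, with $|x|_\vep$ in place of $|x|$ on the right-hand sides. The bound in (1$\cc$) follows from $\int_0^Tk^\vep_t\d t\leq\e^{qT}u_q$. By \eqref{resolvent}, (2$\cc$) holds with $h_\vep=1+u_q$.\qed

\subsection{Proof of Proposition~\ref{prop:many}: a supersolution}\label{sec:many}
Let $e=\{i,j\}$ range over the pairs in $\{1,\ldots,n\}$, and $\tau$ over the triples. Put $r_e=|x_i-x_j|_\vep$ and $\sigma_\tau=\sum_{e\subset\tau}r_e$. The numbers $r_e$ obey the triangle inequality. Define
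\[
\theta(\sigma)=\frac1{\sigma(16+\log^2\sigma)},\qquad\text{so that}\qquad\int_0^\infty\theta<\infty,\qquad-\frac54\leq\frac{\sigma\theta'(\sigma)}{\theta(\sigma)}\leq-\frac34.
\]
In particular, $\theta$ decreases and $\theta(\sigma)\leq C\theta(4\sigma)$. With a constant $B$ to be chosen, set
\[
U_e=\log h_\vep(x_i-x_j),\qquad U=\sum_eU_e,\qquad W=\sum_\tau\int_0^{\sigma_\tau}\theta,\qquad\Xi=\sum_i\log g(x_i),
\]
and $\Psi=\exp(U+\Xi-BW)$. Since $W$ is bounded, $\Psi$ is comparable to $\Pi$, uniformly in $\vep$. It therefore suffices to prove $\mathcal H\Psi\leq C\Psi$. Differentiation gives
\begin{gather}
\frac{\mathcal H\Psi}\Psi=\sum_{i<j}\frac{(\Delta+V_\vep)h_\vep}{h_\vep}(x_i-x_j)+\frac12\sum_{e\neq e'}\nabla U_e\cdot\nabla U_{e'}-\frac B2\Delta W+\mathcal E,\label{HPsi}\\
\mathcal E=\tfrac12\Delta\Xi+\nabla U\cdot\nabla\Xi+\tfrac12|\nabla\Xi-B\nabla W|^2-B\,\nabla U\cdot\nabla W.\notag
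\end{gather}
By Proposition~\ref{prop:two}~(2$\cc$), the first sum is at most $C$, and
\begin{equation}\label{gradU}
|\nabla U_e|\leq\frac{C\e^{-r_e}}{r_e\,\ell(r_e)}.
\end{equation}
We compare the other terms with
\[
D=\sum_\tau\theta(\sigma_\tau)\sum_{e\subset\tau}\frac1{r_e}.
\]

\noindent{\bf Step 1 (The gain from $W$).} Let $S_\tau=\sum_{e\subset\tau}1/r_e$, so that $S_\tau\geq9/\sigma_\tau$. In the plane, $\Delta|x|_\vep\geq1/|x|_\vep$ and $|\nabla|x|_\vep|\leq1$. Hence $\frac12\Delta\sigma_\tau\geq S_\tau$ and $\frac12|\nabla\sigma_\tau|^2\leq6$. It follows that
\[
\tfrac12\Delta W\geq\sum_\tau\theta(\sigma_\tau)\Bigl(S_\tau-\frac54\cdot\frac6{\sigma_\tau}\Bigr)\geq\frac D6.
\]

\noindent{\bf Step 2 (The cross terms).} The product $\nabla U_e\cdot\nabla U_{e'}$ vanishes unless $\tau=e\cup e'$ is a triple. In that case, suppose that $r_e\leq r_{e'}$, so that $\sigma_\tau\leq4r_{e'}$. By \eqref{gradU} and the monotonicity of $\ell$,
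\[
|\nabla U_e\cdot\nabla U_{e'}|\leq\frac{C\e^{-r_{e'}}}{r_er_{e'}\ell(r_{e'})^2}\leq\frac{C\theta(r_{e'})}{r_e}\leq\frac{C\theta(\sigma_\tau)}{r_e}.
\]
So the second sum in \eqref{HPsi} is at most $C_1D$, where $C_1$ does not depend on $B$. Fix $B=6(C_1+1)$. The second and third terms of \eqref{HPsi} then add up to at most $-D$.

\medskip
\noindent{\bf Step 3 (The remainder).} Call a term \emph{negligible} if, for every $\kappa>0$, its absolute value is at most $\kappa D+C_\kappa$, uniformly in $x$ and $\vep$. We show that $\mathcal E$ is negligible.

The first and second derivatives of $\log g$ are bounded. So $\nabla\Xi$ and $\Delta\Xi$ are bounded, and so is
\[
\nabla U_e\cdot\nabla\Xi=(\nabla\log h_\vep)(x_i-x_j)\cdot\bigl(\nabla\log g(x_i)-\nabla\log g(x_j)\bigr),
\]
by \eqref{gradU}. Next, $D\geq\theta(\sigma_\tau)/\sigma_\tau$, and both $\sigma$ and $\sigma\theta(\sigma)$ tend to zero as $\sigma\to0$. Hence $\theta(\sigma_\tau)$ and $\theta(\sigma_\tau)^2$ are negligible. Since $|\nabla W|\leq C\sum_\tau\theta(\sigma_\tau)$, the term $|\nabla\Xi-B\nabla W|^2$ is negligible.

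Finally, \eqref{gradU} gives $|\nabla U_e|\leq\kappa/r_e+C_\kappa$, so
\[
|\nabla U\cdot\nabla W|\leq C\sum_{e\cap\tau\neq\varnothing}\theta(\sigma_\tau)\Bigl(\frac\kappa{r_e}+C_\kappa\Bigr).
\]
This term is negligible once we know that $\theta(\sigma_\tau)/r_e\leq CD$ whenever $e$ meets $\tau$. That is clear if $e\subset\tau$ or $r_e\geq\sigma_\tau$. Otherwise, add to $e$ a second point of $\tau$ to form a triple $\tau'$. Then $\sigma_{\tau'}\leq4\sigma_\tau$, so $\theta(\sigma_\tau)/r_e\leq C\theta(\sigma_{\tau'})/r_e\leq CD$.

Thus $\mathcal E\leq D+C$, and \eqref{HPsi} gives $\mathcal H\Psi\leq C\Psi$.\qed

\subsection{End of the proof of Theorem~\ref{thm:1} (1$\cc$): uniqueness of the limit}\label{sec:unique}
For smooth $\varrho$, this step also follows from \cite{Tsai}. The direct argument below covers every $\varrho\in\C_c(\R^2)$.

Since $\mu$ is a function of $X$, it suffices to show that $\E\exp\{-\sum_jX_\vep(f_j,t_j)\}$ converges as $\vep\to0$, for $0<t_1<\cdots<t_m\leq T$ and nonnegative $f_j\in\C_c(\R^2)$. Restricting $X_0$ to a ball of radius $\rho$ changes this expectation by at most $\sum_j\int_{|x|>\rho}X_0P_{t_j}f_j\,\d x$, uniformly in $\vep$. So we may assume that $X_0\leq C\psi$.

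\medskip
\noindent{\bf Step 1 (Interpolation).} In this proof, $X_s=X_{\vep'}(\cdot,s)$. Let $Y_s$ be an independent solution of the $\vep$-equation run backward in time from $Y_T=0$, with $f_j$ added just below time $t_j$. Put
\[
S(s)=\sum_{t_j\leq s}X_{\vep'}(f_j,t_j)+\langle X_s,Y_s\rangle.
\]
Then $S(T)=\sum_jX_{\vep'}(f_j,t_j)$, while $S(0)$ has the law of $\sum_jX_\vep(f_j,t_j)$. For $n\leq4$, Proposition~\ref{prop:many} with $g=\psi$ bounds the $n$-point moments of $X$ and $Y$ by $C\Pi$, with parameters $\vep'$ and $\vep$ respectively. Adding $f_j\leq C\psi$ preserves such bounds, since $\ell_\vep\geq1$.

Take a partition of $[0,T]$ containing the $t_j$, and let $[s,s+\delta]$ be one of its blocks. Let $\bar Y$ be $Y_{s+\delta}$, plus $f_j$ if $t_j=s+\delta$. Let $\mathcal G$ be generated by $\bar Y$ and by $X$ up to time $s$. The mild equations for $Y$ and $X$ give
\[
S(s)=Z+N,\qquad S(s+\delta)=Z+N',\qquad Z=\sum_{t_j\leq s}X_{\vep'}(f_j,t_j)+\langle X_s,P_\delta\bar Y\rangle,
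\]
where $N$ and $N'$ are stochastic integrals with conditional mean zero given $\mathcal G$. Taylor's formula for $\e^{-x}$ on $[0,\infty)$ yields
\begin{equation}\label{taylor}
\bigl|\E\e^{-S(s+\delta)}-\E\e^{-S(s)}\bigr|\leq\E\bigl|\E[N'^2-N^2\mid\mathcal G]\bigr|+\E|N|^3+\E|N'|^3.
\end{equation}

\noindent{\bf Step 2 (Third moments).} The quadratic variation of $N'$ is at most
\[
\int_0^\delta\!\!\int(P_u\bar Y(x))^2a_{\vep'}(x,s+\delta-u)\,\d x\,\d u.
\]
By Lemma~\ref{lem:log}, $\sup_x\E[(P_u\bar Y(x))^4]\leq Cu^{-1/2}$. The second bound in \eqref{aa} now holds with the extra factor $\psi(x)\psi(y)$, which makes it integrable. By independence and Minkowski's inequality, the quadratic variation has $L^2(\P)$-norm at most $C\int_0^\delta u^{-1/4}\d u=C\delta^{3/4}$. Hence $\E N'^4\leq C\delta^{3/2}$ and $\E|N'|^3\leq C\delta^{9/8}$. Exchanging the roles of $X$ and $Y$ gives the same bound for $N$.

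\medskip
\noindent{\bf Step 3 (Second moments).} The kernel of $Q^\vep_\delta$ is symmetric. So \eqref{dual} gives $\E[N'^2-N^2\mid\mathcal G]=\langle X_s^{\otimes2},(Q^{\vep'}_\delta-Q^\vep_\delta)\bar Y^{\otimes2}\rangle$. The first term on the right of \eqref{taylor} is therefore at most
\begin{equation}\label{second}
C\iint\Upsilon(z)\,|Q^{\vep'}_\delta-Q^\vep_\delta|(z,z')\,\Upsilon(z')\,\d z\,\d z',\qquad\Upsilon(z)=\psi(z_1)\psi(z_2)\ell(\hat z).
\end{equation}
Note that $\Upsilon\in L^1\cap L^2(\R^4)$. Proposition~\ref{prop:many} with $n=2$ and $g=1$, together with the Schur test, shows that the operators $Q^\vep_\delta$ are uniformly bounded on $L^2(\R^4)$. Up to an error that vanishes with $\eta$, we may thus restrict \eqref{second} to $\{|\hat z|,|\hat z'|\geq\eta\}$. By Duhamel's formula,
\[
(Q^\vep_\delta-P_\delta^{\otimes2})(z,z')=P_{\delta/2}(\bar z-\bar z')\int_0^\delta\!\!\int\e^{u(\Delta+V_\vep)}(\hat z,y)V_\vep(y)P_{2(\delta-u)}(y-\hat z')\,\d y\,\d u.
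\]
On the restricted set, the last factor converges to $P_{2(\delta-u)}(\hat z')$, uniformly in $u$ and $y\in\operatorname{supp}V_\vep$. This limit is continuous in $u\in[0,\delta]$ and bounded by a constant depending only on $\eta$. The remaining $y$-integral is $k^\vep_u(\hat z)$. By Proposition~\ref{prop:two}~(1$\cc$), the kernels converge boundedly on this set. So \eqref{second} tends to zero as $\vep,\vep'\to0$.

\medskip
Summing \eqref{taylor} over the blocks gives
\[
\limsup_{\vep,\vep'\to0}\bigl|\E\e^{-S(T)}-\E\e^{-S(0)}\bigr|\leq C\,(\text{mesh})^{1/8}.
\]
The mesh is arbitrary, so the Laplace functionals converge. All subsequential limits therefore have the same law, and the proofs of Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3} are complete.\qed

\section{AI disclosure}
The arguments and the text of this paper were produced by an AI system.

\end{document}
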